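# The Auslander–Reiten quiver of continuous quivers with coefficients and of multiparameter persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rock classified the almost split sequences of a continuous quiver of type A over a field. We extend his theorem to coefficients in a Hom-finite category, and we also determine all irreducible morphisms between indecomposable pointwise finite-dimensional modules. The result covers products of continuous quivers of type A with arbitrary orientations, in particular ℝⁿ. For n ≥ 2, every almost split sequence of ℝⁿ-persistence modules has an indecomposable middle term, and every Auslander–Reiten component has at most three vertices.

## 1. Introduction

### Setting

Let k be any field. A *continuous quiver of type A* [IRT] is the real line with a closed discrete subset Σ and an orientation. The orientation is constant on each component of ℝ∖Σ and reverses at each point of Σ, so each point of Σ is a sink or a source. Write a ≼ c if a = c or the segment between them is oriented from a to c. Call this poset A.

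Let B be a connected *spectroid*: a small k-linear category with finite-dimensional Hom spaces, local endomorphism algebras and pairwise non-isomorphic objects. Examples are linearised connected posets and basic connected finite-dimensional algebras. Let C = A⊗B be the spectroid with objects (a,b) and

$$C((a,b),(a',b'))=\begin{cases}B(b,b')&a\preceq a',\\0&\text{otherwise.}\end{cases}$$

A *module* is a k-linear functor to finite-dimensional vector spaces. No tameness is assumed. The C-modules form an abelian category rep C. We often view a C-module as a functor from A to B-modules.

For an object x, put $P_x=C(x,-)$ and $I_x=DC(-,x)$, where $D=\operatorname{Hom}_k(-,k)$. Let $S_x$ be the corresponding simple module. A module is *finitely presented* (fp) if it is the cokernel of a map between finite sums of modules $P_x$. It is *finitely copresented* (fcp) if it is the kernel of a map between finite sums of modules $I_x$.

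Call B *trivial* if it has one object and its endomorphism algebra is a division algebra. If B is a poset, or k is algebraically closed, this just means B = k.

### Previous results

* For B = k, Rock [R, Theorem A] lists the almost split sequences in his category of finitely generated representations. There are sixteen types, each with two middle summands. Each indecomposable belongs to at most one of these sequences. The linearly ordered case goes back to Gabriel and Roiter [GR].
* Over any spectroid, an almost split sequence $0\to\tau M\to E_M\to M\to0$ ends in each indecomposable non-projective fp module M (Auslander [A1, A2]). Paquette [P, Theorem 4.1] proved, for k algebraically closed, that there are no others. He also showed that irreducible epimorphisms have finitely cogenerated kernels.
* Auslander–Reiten quivers have been described in discrete situations, such as strongly locally finite quivers [P] and commutative ladders of finite type [EH]. For continuous quivers of other shapes, [PRY] gives decomposition theorems and describes projectives and injectives.

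To my knowledge, neither the decomposition of $E_M$ nor the irreducible morphisms were known, even for ℝ².

### New results

The Auslander–Reiten quiver has the isomorphism classes of indecomposable modules as vertices, with an arrow wherever there is an irreducible morphism.

**Theorem 1.** *Let A be any continuous quiver of type A, and let B be any nontrivial connected spectroid. The following hold in* rep C.

1. *The middle term $E_M$ of every almost split sequence is indecomposable.*
2. *Each indecomposable module occurs in at most one almost split sequence, and in only one position.*
3. *Up to isomorphism, the irreducible morphisms between indecomposable modules are exactly:*
   * *$\tau M\to E_M$ and $E_M\to M$, for M indecomposable, fp and non-projective;*
   * *the inclusions $R\to P_x$, for R an indecomposable summand of $\operatorname{rad}P_x$;*
   * *the projections $I_x\to R'$, for R′ an indecomposable summand of $I_x/S_x$.*
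4. *Suppose that Σ is empty, or that C is a product of n ≥ 2 continuous quivers of type A. Then each Auslander–Reiten component has at most three vertices. It is an isolated vertex, or $\tau M\to E_M\to M$, or consists of some $P_x$ and the summands of its radical, or of some $I_x$ and the summands of $I_x/S_x$.*

**Corollary 2.** *For n ≥ 2, the components of the Auslander–Reiten quiver of all pointwise finite-dimensional ℝⁿ-persistence modules are*

$$\operatorname{rad}P_x\to P_x,\qquad I_x\to I_x/S_x,\qquad \tau M\to E_M\to M,$$

*and isolated vertices.*

Thus Rock's uniqueness statement survives with coefficients, while his two middle summands occur only for trivial B.

For example, take C = ℝ×{0<1}, and write k[J] for the interval module on J. For M = (0 → k[[a,c)]), the module τM is the identity map of k[(a,c]], and

$$E_M=\big(\,k[(a,c]]\longrightarrow k[[a,c]]\oplus k[(a,c)]\,\big).$$

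The extra row joins Rock's two summands into one.

Section 6 shows that the results also hold in the natural smaller categories, and lists the irreducible morphisms for B = k. Rock's description of general extensions by rectangles is not extended here.

## 2. Tools

The duality D exchanges modules over $A\otimes B$ and over $A^{op}\otimes B^{op}$, so every statement has a dual. We use the following standard facts.

**(F1)** Indecomposable modules have local endomorphism rings [GR, BC]. A submodule of a finite sum of modules $I_x$ has an injective envelope which is again such a sum.

**(F2)** [A1, A2] Let M be indecomposable, fp and non-projective, with minimal presentation $p:P^1\to P^0$. Then $\tau M=\ker\nu p$, where ν is the Nakayama functor and $\nu P_x=I_x$. There is an almost split sequence $0\to\tau M\to E_M\to M\to0$. Every indecomposable fcp module other than the $I_x$ has the form τM. Naturally in W,

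$$\operatorname{Ext}^1(W,\tau M)\cong D\,\underline{\operatorname{Hom}}(M,W).$$

The underline means modulo maps factoring through finite sums of modules $P_x$.

**(F3)** [AR, §2] In an abelian category, an irreducible morphism is mono or epi. In a non-split exact sequence $0\to K\xrightarrow{\iota}X\xrightarrow{g}Y\to0$, the map g is irreducible if and only if, for every $u:K\to W$, either u factors through ι or ι factors through u.

In that case every non-injective map out of K factors through ι. Hence K is indecomposable: otherwise both projections of a decomposition would factor through ι, and ι would split.

**(F4)** [AR, §2] Minimal left and right almost split maps are unique up to isomorphism. Their components to, respectively from, nonzero direct summands are irreducible. This applies to the maps of an almost split sequence, to $\operatorname{rad}P_x\to P_x$, and to $I_x\to I_x/S_x$.

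For $\eta\in\operatorname{Ext}^1(W,K)$ and $\eta'\in\operatorname{Ext}^1(W',K)$, write η ≤ η′ if $\eta=h^*\eta'$ for some $h:W\to W'$. Equivalently, the monomorphism representing η′ factors through the one representing η.

The next lemma is a standard compactness argument; compare [P, §3].

**Lemma 3.**

(a) *A map $w:W\to Y$ factors through $g:X\to Y$ provided wf does for every $f:F\to W$ with F fp. Dually, $u:K\to W$ factors through $\iota:K\to X$ provided fu does for every $f:W\to V$ with V fcp.*

(b) *Let $\delta\in\operatorname{Ext}^1(Y,K)$ and $\omega\in\operatorname{Ext}^1(W,K)$. If $f^*\omega\le\delta$ for every $f:F\to W$ with F fp, then ω ≤ δ.*

*Proof.* Write W as a directed colimit of fp modules, with maps $f_i:F_i\to W$. Hom spaces out of $F_i$ are finite-dimensional. A directed inverse limit of nonempty finite-dimensional affine spaces is nonempty [Bo, III.7.4].

For (a), apply this to the spaces of lifts of $wf_i$.

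For (b), apply it to the spaces $\{h_i:F_i\to Y\mid h_i^*\delta=f_i^*\omega\}$. This gives $h:W\to Y$ with $f_i^*(h^*\delta-\omega)=0$ for all i. Every map from an fp module to W factors through some $f_i$. So (a), with $w=1_W$, shows that an extension representing $h^*\delta-\omega$ splits. ∎

Part (a) gives Paquette's theorem over any field. Indeed, some map from an fp module to the last term of an almost split sequence fails to lift, so it is a split epimorphism. Thus (F2) accounts for all almost split sequences.

## 3. Two continuity conditions

The sets ${\uparrow}a=\{t:a\preceq t\}$ and ${\downarrow}c=\{t:t\preceq c\}$ are closed intervals of ℝ. Their intersection is empty or is the segment between a and c, so it is bounded.

For a B-module Z and an interval J ⊆ ℝ, let Z[J] be the module equal to Z on J, with identity structure maps, and zero elsewhere. Then

$$P_{(a,b)}=P_b[{\uparrow}a],\qquad I_{(c,b)}=I_b[{\downarrow}c],\qquad \operatorname{Hom}_C(W,Z[{\downarrow}c])=\operatorname{Hom}_B(W(c),Z).\tag{1}$$

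Put $\operatorname{supp}W=\{t\in\mathbb R:W(t)\ne0\}$. Let 𝓡 be the class of modules W such that:

* supp W lies in a finite union of sets ↑a;
* for each t, the map $W(t)\to W(t')$ is invertible for all $t'\succeq t$ sufficiently near t.

Define 𝓛 dually, using the sets ↓a and the maps $W(t')\to W(t)$ for $t'\preceq t$ near t.

Both classes are closed under finite sums, kernels and cokernels. Since $P_x\in\mathcal R$ and $I_x\in\mathcal L$, all fp modules lie in 𝓡 and all fcp modules lie in 𝓛.

**Lemma 4.** *Let $F\in\mathcal R$ and $V\in\mathcal L$, let Z be a B-module, and let c ∈ ℝ.*

(a) *If H is a closed half-line and $F|_H$ is a direct summand of $V|_H$, then $F|_H=0$. In particular $\mathcal R\cap\mathcal L=0$.*

(b) $\operatorname{Hom}(Z[{\downarrow}c],F)=0=\operatorname{Hom}(V,Z[{\uparrow}c])$.

(c) *If c ∉ Σ, put T = {c}. Otherwise let T be the closure of a component of ℝ∖Σ adjacent to c. Then* $\operatorname{Hom}(Z[T],F)=0=\operatorname{Hom}(V,Z[T])$.

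The intervals T are those on the horizontal boundary of Rock's Auslander–Reiten space.

*Proof.* (a) Let t ∈ H. Every t′ ∈ H near t is comparable with t. The structure map of F between these points is invertible: use $F\in\mathcal R$ if $t\preceq t'$, and $V\in\mathcal L$ if $t'\preceq t$. So $H\cap\operatorname{supp}F$ is open and closed in H. It lies in the bounded set $\operatorname{supp}F\cap\operatorname{supp}V$, so it is empty.

(b), (c) By duality it suffices to show that every $\varphi:Z[J]\to F$ vanishes, where J is ↓c or T. Given t ∈ J, it is enough to find u ∈ J with $u\preceq t$ and $\varphi_u=0$.

If $J\cap{\downarrow}t$ is unbounded, choose u in it outside supp F. Otherwise it contains a point u which has points $u'\succ u$ outside J arbitrarily near it. Namely, take u = c if J = {c}, and a source in $J\cap{\downarrow}t$ in the other cases. For such u′ near u, the map $F(u)\to F(u')$ is injective and $Z[J](u')=0$. Hence $\varphi_u=0$. ∎

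## 4. Irreducible epimorphisms

**Proposition 5.** *Let B be nontrivial. Let*

$$\delta:\quad 0\to K\xrightarrow{\iota}X\xrightarrow{g}Y\to0$$

*be exact, with g irreducible and at least one of X, Y indecomposable. Then either δ is almost split, or ι is an injective envelope and X is a finite sum of modules $I_x$.*

*Proof.* We begin with general reductions and then distinguish three cases according to K.

**Small and large classes.** A *class on W* means an element $\eta\in\operatorname{Ext}^1(W,K)$. Call it *small* if η ≤ δ, and *large* if δ ≤ η. By (F3), every class is small or large. Every small class is a pullback of every large class.

For a simple submodule S ⊆ K, the projection $K\to K/S$ factors through ι, by (F3). Therefore:

**(i)** If $K\to E$ represents a small class, then $K\to K/S$ extends to E. Equivalently, small classes on W vanish in $\operatorname{Ext}^1(W,K/S)$.

**The map ι is left minimal.** Let $e\in\operatorname{End}X$ satisfy eι = ι. If X is indecomposable, then 1−e is not invertible, so e is invertible. If Y is indecomposable, the induced endomorphism ē of Y satisfies $(1-\bar e)^*\delta=0$. Then 1−ē is not invertible, so ē and e are invertible.

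**Two test objects.** Apply Lemma 3(a) to $1_K$. There is a map $v:K\to V$, with V fcp, which does not factor through ι. By (F3), ι factors through any such v, so v is injective. By (F1), K has an injective envelope I which is a finite sum of modules $I_x$. Write

$$\omega:\quad0\to K\to I\to Q\to0 .$$

Assume from now on that δ is not almost split and that ι is not an injective envelope. We derive a contradiction.

Suppose that every v as above splits. Then K is fcp, and Lemma 3(a) shows that ι is left almost split. As ι is left minimal, (F2) and (F4) make δ almost split, contrary to assumption. So some v does not split, and it gives a nonzero small class

$$\xi:\quad0\to K\to V\to N\to0,\qquad V\text{ fcp}.$$

The class ω is large because I is injective. It is not small: otherwise the left minimal maps ι and $K\to I$ would factor through each other and hence be isomorphic. By Lemma 3(b), some fp module F carries a class which is not small, and hence is large. Consequently:

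**(ii)** If W carries a nonzero small class, then $\operatorname{Hom}(W,F)\neq0$. If W carries a large class, then $\operatorname{Hom}(N,W)\ne0$, and so $\operatorname{Hom}(V,W)\ne0$.

### Case 1: $K\cong Z[{\downarrow}c]$ for some Z and c

The sequence $0\to Z\to X(c)\to Y(c)\to0$ does not split, since by (1) a retraction would give a retraction of ι. Apply the exact functor $(-)[{\downarrow}c]$ to this sequence. Then pull back along the map

$$Y(c)[T]\to Y(c)[{\downarrow}c]$$

which is the identity at c, with T as in Lemma 4(c). The resulting class on $Y(c)[T]$ is nonzero, because evaluation at c recovers the original sequence. By (ii) and Lemma 4(c), it is neither small nor large. This is a contradiction.

### Case 2: K is fcp and Case 1 does not apply

Write K = τM, and let $p:P^1\to P^0$ be a minimal presentation of M.

Suppose that every nonzero component of p joins objects with the same first coordinate. Then p decomposes according to that coordinate. Since M is indecomposable and p is minimal, only one coordinate c occurs. Then $K=\ker\nu p$ has the form $Z[{\downarrow}c]$, which is excluded.

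So there are a summand $P_{(a,b')}$ of $P^0$ and a summand $P_x$ of $P^1$, with $x=(c,b)$ and $a\prec c$. Minimality gives $M(a)\neq0$. The map νp is radical, so it kills the socle of $\nu P^1$. Hence $S_x\subseteq K$.

Let H be the closed half-line with endpoint a that does not contain c. It is closed under predecessors in A. The module W which equals M on H and is zero elsewhere is therefore a quotient of M. Let $\pi:M\to W$ be the projection.

We have $\operatorname{Ext}^1(W,S_x)=0$. Indeed, in any such extension, every structure map from H to c factors through a point strictly between a and c, where the extension vanishes. So

$$\operatorname{Ext}^1(W,K)\to\operatorname{Ext}^1(W,K/S_x)$$

is injective. By (i), every nonzero class on W is large.

Use (F2) to regard classes as linear functionals. Choose $m:M\to N$ with $\langle\xi,m\rangle\ne0$. For each nonzero class η on W there is $h:N\to W$ with $\xi=h^*\eta$, and then $\langle\eta,hm\rangle\neq0$. Thus the subspace of $\underline{\operatorname{Hom}}(M,W)$ formed by the maps hm has zero annihilator, and is the whole space. In particular

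$$\pi=hm+\beta\alpha$$

for some $h:N\to W$ and some $M\xrightarrow{\alpha}P\xrightarrow{\beta}W$, with P a finite sum of modules $P_y$.

Since M has no projective summand, $\alpha(M)\subseteq\operatorname{rad}P$. So $\beta\alpha(M)\subseteq\operatorname{rad}W$. As W is finitely generated, Nakayama's lemma shows that hm is surjective. Over H, the modules M and W have the same finite dimensions, so hm is invertible there.

Hence $M|_H$ is a direct summand of $N|_H$. But $M\in\mathcal R$ and $N=V/K\in\mathcal L$. Lemma 4(a) gives M(a) = 0, a contradiction.

### Case 3: K is not fcp and Case 1 does not apply

Write $V=\ker(I^0\to I^1)$, and extend $K\to I^0$ to an embedding $I\subseteq I^0$. Then $V\cap I$ is fcp, and ι factors through $K\to V\cap I$. Replacing V by $V\cap I$, we may assume

$$K\subseteq V\subseteq I,\qquad N=V/K\subseteq Q.$$

Here N ≠ 0 because K is not fcp.

Since K is essential in I, we have $\omega|_U\ne0$ for every nonzero submodule U ⊆ Q. Call U small or large according to $\omega|_U$. The submodule N is small. If $\omega|_U=h^*\eta$, then ω vanishes on ker h, so h is injective. Therefore:

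**(iii)** A small submodule of Q embeds in every module that carries a large class.

*The socle of K lies over one point of A.* Let $S\cong S_{(c,b)}$ be a simple submodule of K. By (i), the projection $K\to K/S$ extends to V. Let $V_S$ be the kernel of the extended map. Then

$$V_S\cap K=S,\qquad V_S+K=V,\qquad V_S/S\cong N.\tag{2}$$

Since K is essential in V, the submodule S is essential in $V_S$. So $V_S$ embeds in $I_b[{\downarrow}c]$. It follows that $\operatorname{supp}N\subseteq{\downarrow}c$, and that $t\in\operatorname{supp}N$ and $t\preceq t'\prec c$ imply $t'\in\operatorname{supp}N$. Hence c is the ≼-greatest element of the closure of supp N. In particular c does not depend on S.

Thus $I=G[{\downarrow}c]$ for an injective B-module G. For $t\preceq c$, we regard $K(t)\subseteq V(t)$ as submodules of G. They increase with t.

*A supply of large classes.* For a B-module Z, put $Z^\circ=Z[{\downarrow}c]/Z[\{c\}]$.

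**(iv)** Suppose that $\varphi:Z\to K(c)$ satisfies $\varphi(Z)\not\subseteq K(t)$ for some $t\prec c$. Then $Z^\circ$ carries a large class.

To prove this, consider the composite $Z[{\downarrow}c]\to I\to Q$ induced by φ. It vanishes at c but not at t, so it induces a nonzero map $\psi:Z^\circ\to Q$. By (1), $\operatorname{Hom}(Z^\circ,I)=0$. So ψ does not lift to I, and $\psi^*\omega\ne0$. Lemma 4(b) gives $\operatorname{Hom}(Z^\circ,F)=0$. By (ii), the class $\psi^*\omega$ is not small. This proves (iv).

*We have K(c) = G.* Since Case 1 does not apply, $K\neq K(c)[{\downarrow}c]$. So (iv) applies to the identity of K(c). By (iii), every small submodule of Q vanishes at c. In particular N(c) = 0.

If Q(c) ≠ 0, the submodule $Q(c)[\{c\}]$ of Q is therefore large, and N embeds in it by (iii). This is impossible, since N ≠ 0 and N(c) = 0. Hence $K(c)=V(c)=G$.

*The category B is trivial.* We know that $V\in\mathcal L$, and that c lies in the closure of supp N but not in supp N. So there is $t\prec c$ with V(t) = G and N(t) ≠ 0. Fix $S\cong S_{(c,b)}$ in K. By (2),

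$$G=K(t)\oplus V_S(t),\qquad V_S(t)\cong N(t).$$

Thus N(t) is injective. Also $V_S(t)$ is a nonzero submodule of $I_b$, so it contains a copy of $S_b$. This copy lies in G = K(c) but not in K(t).

Apply (iv) and (iii) to the inclusion $S_b\to K(c)$. Then N(t) embeds in $S_b$, so $S_b\cong N(t)$ is injective.

Apply them again to the composite $P_b\to S_b\to K(c)$. Then the injective module $S_b$ embeds in the indecomposable module $P_b$. Therefore

$$P_b\cong S_b\cong I_b.$$

So b has no nonzero morphism to or from another object of B, and its endomorphism algebra is a division algebra. Since B is connected, it is trivial. This contradiction completes the proof. ∎

## 5. Proof of Theorem 1

**Part 1.** Suppose $E_M=E_1\oplus E_2$ with both summands nonzero. By (F4), the components $g_1:E_1\to M$ and $\iota_2:\tau M\to E_2$ are irreducible. Both have kernel $E_1\cap\tau M$.

Suppose $g_1$ is epi, and apply Proposition 5. In the first alternative $E_1\cong E_M$, which is impossible by dimension. In the second, $E_1$ is a finite sum of modules $I_x$ with a nonzero map to $M\in\mathcal R$, contrary to Lemma 4(b).

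So $g_1$ is mono, and hence $\iota_2$ is mono. The dual argument excludes this.

**Part 2.** By Lemma 4(a), $\tau M\in\mathcal L\setminus\mathcal R$ and $M\in\mathcal R\setminus\mathcal L$. The module $E_M$ lies in neither class, since both are closed under kernels and cokernels. So a module determines its position. Either end term determines the sequence. It remains to show that the middle term does too.

Suppose $E=E_M\cong E_{M'}$ with $M\not\cong M'$. Let

$$f=(g,g'):E\to M\oplus M'$$

be formed from the two almost split maps. We claim that f is irreducible. It is radical, so it is neither a split mono nor a split epi. Suppose $f=(\beta,\beta')\alpha$, with α not a split mono. Since g and g′ are irreducible, β and β′ have sections s and s′. The endomorphism

$$\begin{pmatrix}1&\beta s'\\ \beta's&1\end{pmatrix}$$

of $M\oplus M'$ is invertible, because its off-diagonal entries are radical. So (β,β′) is a split epi, which proves the claim.

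If f is epi, Proposition 5 says that $M\oplus M'$ is indecomposable or that E is a finite sum of modules $I_x$. If f is mono, the dual proposition says that E starts an almost split sequence or that $M\oplus M'$ is projective. Since $E\notin\mathcal L$ and M is not projective, all four alternatives are impossible.

**Part 3.** The listed maps are irreducible by (F4), and their terms are indecomposable by Part 1.

Conversely, let $g:X\to Y$ be an irreducible epimorphism between indecomposables which does not end an almost split sequence. Proposition 5 gives $X\cong I_x$. The nonzero kernel of g contains $S_x$, so g factors as $I_x\to I_x/S_x\to Y$. The first map is not a split mono, so the second is a split epi. Monomorphisms are treated dually.

**Part 4.** We first show that $\operatorname{rad}P_x$ has at most two indecomposable summands, and that each summand R is not fp and determines x.

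Suppose Σ is empty and $x=(a,b)$. Then $\operatorname{rad}P_x$ has value $\operatorname{rad}P_b$ at a and value $P_b$ at every $t\succ a$, with injective structure maps along A. Its endomorphism ring embeds in $\operatorname{End}P_b$, so it is indecomposable. It does not lie in 𝓡, and it determines a and b.

Suppose C is a product of continuous quivers. The indecomposable summands of $\operatorname{rad}P_x$ are the indicator modules of the connected components of the poset $\{y:y\succ x\}$.

* If at least two coordinates of x are not sinks, this poset is connected. Indeed, each element lies above a point differing from x in just one coordinate, and two such points in different coordinate directions have a common upper bound.
* If exactly one coordinate is not a sink, there are two components when that coordinate is a source, and one otherwise.
* If all coordinates are sinks, the poset is empty.

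No component has a minimal element, so no summand is finitely generated. The point x is the least element of the closure of each component.

Now, by Lemma 4(b), the modules $P_x$ and R receive no nonzero map from 𝓛. In contrast, each of τM, $E_M$, $I_y$ and the summands of $I_y/S_y$ receives one. Moreover, neither $P_x$ nor R is a non-projective fp module.

By Part 3, $P_x$ and the summands of its radical therefore form a whole component. Dually, so do $I_x$ and the summands of $I_x/S_x$. By Parts 2 and 3, the remaining arrows form disjoint components $\tau M\to E_M\to M$. ∎

Corollary 2 is the case Σ = ∅ and $B=\mathbb R^{n-1}$.

**Remark.** The absence of endpoints in A is needed. Over the poset [0,1]², the constant module P is projective and injective, and rad P is indecomposable and fcp. The irreducible map rad P → P makes P a summand of the middle term of the almost split sequence starting in rad P. It is a proper summand, because P/rad P is not fp.

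## 6. Smaller categories and the case B = k

In this section B may be trivial.

**Proposition 6.** *Let $\mathcal S\subseteq\operatorname{rep}C$ be a full subcategory that contains all $P_x$ and $I_x$ and is closed under kernels, cokernels and extensions. Then 𝒮 and* rep C *have the same almost split sequences. A morphism of 𝒮 is irreducible in 𝒮 if and only if it is irreducible in* rep C.

*Proof.* The category 𝒮 is abelian and contains all fp and fcp modules.

In (F3), it suffices to test fcp targets. Indeed, if u does not factor through ι, Lemma 3(a) gives a composite fu with fcp target that does not factor through ι. The test then shows that ι factors through fu, hence through u. This proves the claim for irreducible epimorphisms, and monomorphisms are dual.

Lemma 3(a) likewise shows that being left or right almost split can be tested on fcp or fp modules respectively. Finally, every almost split sequence of rep C lies in 𝒮, because its end terms do. ∎

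So for nontrivial B, Theorem 1 holds in every such 𝒮. For B = k, Rock's category is of this kind, so his sixteen types are also all the almost split sequences of rep A.

To complete the picture for B = k, we record the continuous form of the familiar hook rule for string modules. The indecomposables are the interval modules k[J] [BC, IRT].

**Proposition 7.** *Let B = k. Up to isomorphism, the irreducible epimorphisms between indecomposables are the projections $k[J\cup T_c]\to k[J]$ of the following form:*

* *c ∉ J is an endpoint of the interval J, and $t\prec c$ for all t ∈ J near c;*
* *$T_c$ consists of c and the part of ↓c on the side opposite to J.*

*The irreducible monomorphisms are dual.*

*Proof.* A cut of an interval into two subintervals has an orientation. The piece it points to gives a submodule, and the other piece gives the quotient.

Let $k[J']\to k[J]$ be irreducible. Its kernel is indecomposable, so $T=J'\setminus J$ is an interval, say to the right of J. The cut between J and T points right. Every cut inside T points left, since otherwise the map factors through a proper intermediate quotient. Hence $c=\sup J$ belongs to T, and $T\subseteq T_c$. The factorisation

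$$k[J\cup T]\hookrightarrow k[J\cup T_c]\to k[J]$$

then forces $T=T_c$.

Conversely, let $\iota:k[T_c]\to k[J\cup T_c]$ be the inclusion, with $T_c$ on the right. A nonzero map $u:k[T_c]\to k[J'']$ forces J″ to have the same right end as $T_c$, and u is determined by one scalar at that end. The intervals J″ and $J\cup T_c$ are nested with a common end. So there is a map between their modules, in one direction or the other, which is the identity on their intersection. Hence one of u, ι factors through the other.

The same then holds for maps to finite sums of interval modules, and these include all fcp modules. By the proof of Proposition 6, the projection is irreducible. ∎
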